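# Distance Selection Below the $n^{4/3}$ Barrier

Claude

*Autonomous unpublished manuscript*

**Abstract.** The fastest known algorithms select the $k$-th smallest distance among $n$ points in the plane in $O(n^{4/3})$ time. We give a deterministic word-RAM algorithm for integer coordinates that takes $O(n^{4/3}/\log^{1/3-\varepsilon}n)$ time. The same bound holds for Hopcroft's problem. On the real RAM we obtain $O(n^{4/3}/\log^c n)$ time whenever the spread is at most $2^{2^{(\log n)^{1/25}}}$, and $O(n\log n+n^{2/3}k^{1/3})$ time for every input. The main tool is an algorithm that finds the sign patterns of many small low-rank matrices in almost linear time per matrix.

## 1. Introduction

Let $P$ be a set of $n$ distinct points in the plane and let $1\le k\le\binom n2$. *Distance selection* asks for the $k$-th smallest distance between two points of $P$. The main previous bounds are as follows.

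| Source | Time | Type |
|---|---|---|
| Katz and Sharir [KS] | $O(n^{4/3}\log^2 n)$ | deterministic |
| Wang and Zhao [WZ] | $O(n^{4/3}\log n)$ | deterministic |
| Chan and Zheng [CZ] | $O(n^{4/3})$ | randomized |
| Wang, October 2026 [W26] | $O(n^{4/3})$ | deterministic |
| Wang [W22], improving Chan [C] | $O(n\log n+n^{2/3}k^{1/3}\log n)$ | randomized |

Wang [W26] raises the possibility that $\Theta(n^{4/3})$ is the true complexity. The evidence comes from Hopcroft's problem, which is to detect an incidence among $n$ points and $n$ lines. For that problem Erickson [E] proved an $\Omega(n^{4/3})$ lower bound for "partitioning algorithms". To our knowledge, no $o(n^{4/3})$ bound was known for either problem, even with randomization and polynomially bounded integer coordinates.

The *spread* of $P$ is the ratio of its largest distance to its smallest.

**Theorem 1.** *Distance selection can be solved deterministically within the following bounds.*

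**(a)** *For $w$-bit integer coordinates, on a word RAM with word size $\log n\le w\le\log^{O(1)}n$, and for any fixed $\varepsilon>0$:*
$$O\Big(n\log n+\frac{n^{2/3}k^{1/3}}{\log^{1/3-\varepsilon}n}\Big),\quad\text{which is}\quad O\Big(\frac{n^{4/3}}{\log^{1/3-\varepsilon}n}\Big)\ \text{ for every }k.$$

**(b)** *For real coordinates with spread at most $2^{2^{(\log n)^{1/25}}}$, on the real RAM: $O(n\log n+n^{2/3}k^{1/3}/\log^c n)$, where $c>0$ is an absolute constant.*

**(c)** *For arbitrary real coordinates, on the real RAM: $O(n\log n+n^{2/3}k^{1/3})$.*

Parts (a) and (b) are $o(n^{4/3})$ for all $k$, and (b) covers every quasi-polynomial spread. Part (c) makes no assumption on the input. It matches [W26] when $k=\Theta(n^2)$ and is faster for all $k=o(n^2)$. We do not obtain $o(n^{4/3})$ for real inputs of unrestricted spread when $k=\Theta(n^2)$.

Part (a) uses only standard tools. Part (b) also uses the unit-distance bound of the preprint [O], and part (c) uses an enumeration routine from the preprint [W26].

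**The idea.** As in [M93, CZ, WZ], cuttings reduce the problem to about $(n/b)^{4/3}$ subproblems of size $b\times b$. Previous algorithms spend $b^{4/3}$ time on each. We spend about $b$, with $b$ slightly less than $\log n$.

We group subproblems whose matrices nearly agree on a sample of entries. Low rank forces them to nearly agree on most entries of a larger sample. We locate the exceptions using weighted sums of squared differences. The weights are common to the whole group, so rectangular matrix multiplication evaluates these sums for all its members at once. Such tests lie outside Erickson's model.

**Conventions.** The real RAM has arithmetic, square roots and comparisons, but no floor function on reals. The word RAM has the standard arithmetic operations. Logarithms are binary and $[b]=\{1,\dots,b\}$. We fix $0<\varepsilon\le1/20$ and assume $n$ is large.

## 2. Tools

All algorithms below are deterministic.

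**T1. Rectangular matrix multiplication** [LR; see also HP]. There is a constant $\kappa=\kappa(\varepsilon)$ such that an $h\times h$ matrix can be multiplied by an $h\times h^\kappa$ matrix in $O(h^{\kappa+1+\varepsilon})$ operations. The algorithm recursively applies a fixed bilinear scheme with rational coefficients. Consequently, one $h\times h$ matrix can be applied to $q$ vectors in $O(qh^{1+\varepsilon})+h^{O(1)}$ operations.

**T2. Sign conditions** [BPR, Chapter 13]. A collection of $s\ge2$ polynomials in $v$ real variables, with bounded degrees and bounded integer coefficients, realizes $s^{O(v)}$ sign vectors. These can be listed in $s^{O(v)}$ time.

**T3. Hierarchical cuttings** [Ch, W22; see WZ, Section 2]. Given $N$ circles or lines and $1\le r\le N$, one can build in $O(Nr)$ time a tree of cells with $O(r^2)$ nodes, bounded degree and depth $O(\log 2r)$. The root is the plane, and the children of a cell partition it. Each cell is defined by $O(1)$ curves, and each leaf is crossed by at most $N/r$ curves. The algorithm also lists the curves crossing each cell.

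**T4. Approximations** [M95]. Given a planar set $A$ and $0<\rho<1/2$, one can find in $|A|\rho^{-O(1)}$ time a subset $A'$ of size $\rho^{-O(1)}$ such that, for every disk, the fractions of $A$ and $A'$ in the disk differ by at most $\rho$.

**T5. Well-separated pairs** [CK]. In $O(n\log n)$ time one can partition the unordered pairs of $P$ into $O(n)$ groups, and find the cardinality and one member of each. Distances in a group differ by at most a factor of 2.

## 3. Signs of many small matrices

Fix a constant $d$; we will use $d=4$. A $b\times b$ matrix $F$ is *in factored form* if it is given by vectors $x_i,y_c\in\mathbb R^d$ with $F_{ic}=\langle x_i,y_c\rangle$.

**Theorem 2.** *Let $b\ge64$ be a power of two, and let $L$ be a positive integer with $\log L\le b^\varepsilon$. Suppose we are given $m$ matrices of size $b\times b$ in factored form, with entries in $[-2^L,2^L]$. In time*
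$$O(mb^{1+2\varepsilon})+2^{O(b^{1+2\varepsilon})}$$
*we can partition them into $2^{O(b^{1+2\varepsilon})}$ classes and compute a pattern in $\{+,-,?\}^{b\times b}$ for each class. Every member of a class is positive at the positions marked $+$, negative at those marked $-$, and less than 1 in absolute value at those marked $?$.*

*This holds on the real RAM. It also holds on the word RAM if the factors are $O(w)$-bit integers and $L+\log^2b=O(w)$. In that case $?$ means zero.*

### 3.1 A chain of samples

Let $\mathcal R$ consist of all subsets of $[b]^2$ of either form
$$\{e\in[b_1]\times[b_2]:\alpha<F_e<\beta\},\qquad \{e:|F_e-G_e|>\eta(1+|G_e|)\}.\tag{1}$$
Here $F,G$ are real matrices of rank at most $d$, the numbers $\alpha,\beta,\eta$ are real, and $b_1,b_2\le b$.

Regard $\alpha,\beta,\eta$ and the factors of $F,G$ as $O(b)$ variables. Given $b_1,b_2$, the sets (1) are determined by the signs of $O(b^2)$ polynomials of degree at most 3. By T2, $\mathcal R$ has $2^{O(b\log b)}$ members and can be listed in that much time. Put
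$$h=\max\{b,\lceil4\ln|\mathcal R|\rceil\}=O(b\log b).$$

**Lemma 3.** *In time $2^{O(b\log b)}$ we can construct sets $\emptyset=S_0\subseteq\dots\subseteq S_\ell=[b]^2$, with $\ell=O(\log b)$, such that for all $R\in\mathcal R$ and $j<\ell$,*
$$R\cap S_j=\emptyset\ \Longrightarrow\ |R\cap S_{j+1}|\le h.$$

*Proof.* We apply the standard greedy construction of an $\varepsilon$-net, working backwards from $[b]^2$. Let $S$ be the current set. If $|S|\le h$, its predecessor is $\emptyset$.

Otherwise, greedily choose elements of $S$ to hit all sets $R\cap S$ of size greater than $h$. By averaging, each choice hits at least an $h/|S|$ fraction of the sets not yet hit. So at most $1+(|S|/h)\ln|\mathcal R|\le|S|/2$ elements are chosen. They form the predecessor of $S$. ∎

### 3.2 Proof of Theorem 2

Put $\eta_j=b^{j-\ell-1}$. We start with a single class and refine it in $\ell$ rounds, maintaining the following invariant.

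> $(I_j)$ For all $F,G$ in the same class and all $e\in S_j$, we have $|F_e-G_e|\le\eta_j(1+|G_e|)$.

The invariant $(I_0)$ is vacuous. We describe how to pass from $(I_j)$ to $(I_{j+1})$ within one class.

**Step 1: choose a reference.** Pick a member $G$ and compute all its entries. Let $\sigma_e$ be the power of two with
$$1+|G_e|\le\sigma_e<2(1+|G_e|).$$
Every subclass created during this round keeps $G$ as its reference.

For a member $F$, call $e\in S_{j+1}$ *bad* if $|F_e-G_e|>\eta_j(1+|G_e|)$. By $(I_j)$ and Lemma 3, $F$ has at most $h$ bad positions.

**Step 2: locate large deviations.** A *segment* is a set $I=\{i\}\times J$, where $J$ is a dyadic interval of $[b]$. Define
$$T_F(I)=\sum_{e\in I\cap S_{j+1}}\frac{(F_e-G_e)^2}{\sigma_e^2}.$$
Call $I$ *hot* for $F$ if $T_F(I)>b\eta_j^2$, and *cold* otherwise. A position that is not bad contributes at most $\eta_j^2$. Hence every hot segment contains a bad position, and at most $h$ segments of any one length are hot.

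We search as in adaptive group testing. First test the $b$ full rows. Then test both halves of every hot segment, level by level, down to single positions. There are $1+\log b$ levels, with at most $2h$ tests each. After each level, split the class according to the outcomes. Thus all members of a current subclass need *the same tests* at the next level.

To perform one level of tests for a subclass, form matrices $W,W'$ with $b$ columns and one row for each tested segment $I=\{i\}\times J$:
$$W_{I,c}=\begin{cases}\sigma_{ic}^{-2}&\text{if }(i,c)\in I\cap S_{j+1},\\0&\text{otherwise,}\end{cases}\qquad W'_{I,c}=W_{I,c}G_{ic}.$$
These matrices do not depend on the member $F$. Expanding $F_{ic}=\langle x_i,y_c\rangle$ gives
$$T_F(I)=\sum_{\alpha,\beta=1}^d x_{i\alpha}x_{i\beta}\sum_cW_{I,c}\,y_{c\alpha}y_{c\beta}\;-\;2\sum_{\alpha=1}^d x_{i\alpha}\sum_cW'_{I,c}\,y_{c\alpha}\;+\;\sum_cW_{I,c}G_{ic}^2 .$$
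The last sum is common to the subclass. For the other sums, we apply $W$ and $W'$ to $d^2+d=O(1)$ vectors per member, and then spend $O(1)$ time per test. By T1, a level costs $O(qh^{1+\varepsilon})+h^{O(1)}$ for a subclass with $q$ members.

**Step 3: round the exceptions.** The members of a subclass now have the same hot single positions, at most $h$ in number.

Divide $[-1,1]$, and each interval $\pm(2^a,2^{a+1}]$ with $0\le a<L$, into $2/\eta_0$ equal parts. Two numbers $z,z'$ in the same part satisfy $|z-z'|\le\eta_0(1+|z'|)$. With the powers of two precomputed, binary search finds the part containing a number in $O(\log L+\log^2b)$ steps.

For each member $F$, evaluate $F_e$ at each hot single position and find its part. Split the subclass according to these parts. This ends the round.

**The invariant is restored.** Let $F,F'$ lie in the same resulting class, and let $e\in S_{j+1}$. If $e$ was rounded in Step 3, then $|F_e-F'_e|\le\eta_0(1+|F'_e|)$, which suffices.

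Otherwise $e$ lies in a segment that is cold for both matrices. Both $F_e$ and $F'_e$ are then within $\nu(1+|G_e|)$ of $G_e$, where $\nu=2\sqrt b\,\eta_j\le1/2$. In particular, $1+|G_e|\le2(1+|F'_e|)$. Since $b\ge64$,
$$|F_e-F'_e|\le4\nu(1+|F'_e|)=8\sqrt b\,\eta_j(1+|F'_e|)\le\eta_{j+1}(1+|F'_e|).$$
This proves $(I_{j+1})$.

**Output.** In each final class pick a member $G$. Mark $e$ with the sign of $G_e$ if $|G_e|\ge1/2$, and with $?$ otherwise. By $(I_\ell)$, every member satisfies $|F_e-G_e|\le(1+|G_e|)/b$ at every position. In the first case this error is less than $|G_e|$, so the signs agree. In the second case it gives $|F_e|<1$.

**Cost.** The class of a matrix is determined by
$$O\big(\ell h(\log L+\log^2b)\big)=O(b^{1+2\varepsilon})$$
binary outcomes. This bounds the number of classes as claimed. Splitting on one outcome takes constant time per member. The total work per matrix is
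$$O\big(\ell h^{1+\varepsilon}\log b+\ell h(\log L+\log^2b)\big)=O(b^{1+2\varepsilon}).$$
The remaining work is the preprocessing, plus $b^{O(1)}$ for each class ever created.

On the word RAM, the entries, weights, sums and thresholds are dyadic rationals with $O(w)$ bits, so we scale them to integers. The recursion in T1 has depth $O(\log b)$. After its constant denominators are cleared, it lengthens numbers by only $O(\log b)$ bits. Hence every operation is exact and takes constant time. ∎

## 4. Reducing selection to small blocks

This section adapts the partial biclique partitions of [WZ]. As in [W26], we shrink an interval of candidate values using only approximate counts.

Write $D(p,q)=|p-q|^2$. The squared answer $D^*$ is the $K$-th smallest value of $D$ on $P\times P$, where $K=n+2k$. Put
$$V=n^{2/3}(n+k)^{1/3}\le n+n^{2/3}k^{1/3}.$$
A *block* is a product $A\times B$ of nonempty subsets of $P$. Its *sides* are $|A|$ and $|B|$, and its *size* is $|A|+|B|$.

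We maintain thresholds $0<\lambda\le D^*\le\mu$ and stop if they coincide. A pair is *low* if $D\le\lambda$, *high* if $D\ge\mu$, and *active* otherwise. For integer inputs the thresholds will always be integers.

**Finishing rule.** Suppose we know the number $a$ of low pairs and a list of the active pairs. If $K\le a$, then $D^*=\lambda$. Otherwise $D^*$ is the $(K-a)$-th smallest active value, or $\mu$ if there are fewer than $K-a$ active pairs. This takes time linear in the length of the list.

The first step is a grid reduction, in the spirit of [C].

**Lemma 4.** *In $O(n\log n)$ time we can find initial thresholds and a family of disjoint blocks containing all pairs with $D\le\mu$. The block sizes $s_i$ satisfy $\sum s_i=O(n)$ and $\sum s_i^{4/3}=O(V)$.*

*Proof.* Weighted selection among the representatives in T5 gives a distance $\delta$ within a factor of 2 of $\sqrt{D^*}$. Set $\mu=4\delta^2$ and $\lambda=\delta^2/4$, rounding $\lambda$ up for integer inputs.

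Greedily divide the sorted $x$-coordinates into maximal runs of extent at most $\delta/4$. Do the same for the $y$-coordinates. This partitions $P$ into grid cells of diameter less than $\sqrt{D^*}$. The squared cardinalities of the cells therefore sum to at most $K$.

Two points at distance at most $2\delta$ lie in cells whose indices differ by at most 9 in each coordinate. Take the products of all such pairs of nonempty cells, which can be found by sorting. Each cell occurs $O(1)$ times, so $\sum s_i=O(n)$ and $\sum s_i^2=O(K)$. Hölder's inequality gives
$$\sum s_i^{4/3}\le\Big(\sum s_i\Big)^{2/3}\Big(\sum s_i^2\Big)^{1/3}=O(V).\qquad∎$$

Call these the *initial blocks*, and let $U$ be their union. From now on we consider only pairs in $U$. The value $D^*$ is still the $K$-th smallest.

**Lemma 5.** *Let $0<\lambda<\mu$ be arbitrary and let $t$ be a positive integer.*

*(i) A block with sides at most $s$, where $s\ge t$, can be partitioned into $O((s/t)^{4/3})$ blocks of two kinds. A **pure** block is known to be entirely low, entirely active or entirely high. A **mixed** block has sides at most $t$. The time and total size are $O(s^{4/3}t^{-1/3}\log 2s)$.*

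*(ii) Suppose $t\ge(\log\log n)^{1/\varepsilon}$, and call an initial block **small** if its size is at most $t$. In $O(n+Vt^{-1/3+\varepsilon})$ time, the other initial blocks can be partitioned into $O(V/t^{4/3})$ pure and mixed blocks, of total size $O(Vt^{-1/3+\varepsilon})$. The small and mixed blocks together contain $O(Vt^{2/3})$ pairs.*

*Proof.* To remove degeneracies, symbolically increase $\lambda$ and decrease $\mu$ by an infinitesimal. Then perturb the points by much smaller infinitesimals, treating the two sides of a block separately. No pair changes its status. Every geometric predicate has constant algebraic complexity, so it takes constant time in either model.

(i) Let the block be $A\times B$ and put $r=\lceil(s/t)^{1/3}\rceil$. Apply T3 to the circles of radii $\sqrt\lambda$ and $\sqrt\mu$ centred at the points of $A$, capping the parameter at the number of circles. Locate the points of $B$ in the tree.

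For each nonroot cell $C$, consider the centres that have a circle crossing the parent of $C$ but none crossing $C$. Each such centre has the same status with all points of $C$. So these centres form at most three pure blocks with $B\cap C$.

A pair $(p,q)$ is not yet covered exactly when a circle of $p$ crosses the leaf containing $q$. Split the points in each leaf into groups of at most $\lceil s/r^2\rceil$. The uncovered pairs then form $O(r^2)$ blocks with sides $O(s/r)$ and $O(s/r^2)$. The cost so far is $O(sr+s\log2r)$.

Repeat the construction in each of these blocks with the sides exchanged, at cost $O((s/r)\log2r)$ per block. This gives $O(r^4)$ blocks in all, with total time and size $O(sr\log2r)$. The blocks not known to be pure have sides $O(s/r^3+1)=O(t)$. Split each into $O(1)$ mixed blocks.

(ii) Put $t'=\lceil\log^{1/\varepsilon}n\rceil$. If $t\ge t'$, apply (i) to each initial block that is not small, and use $\log 2s_i=O(t^\varepsilon)$.

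If $t<t'$, first apply (i) with parameter $t'$ to the initial blocks larger than $t'$. The sum of the $4/3$-powers of the sizes of the unresolved blocks remains $O(V)$. Then apply (i) with parameter $t$. The logarithmic factor is now $O(\log\log n)=O(t^\varepsilon)$.

Finally, the mixed blocks contain $O(V/t^{4/3})\cdot t^2$ pairs. The small blocks contain at most $t^{2/3}\sum s_i^{4/3}$ pairs. ∎

**Sketches.** Let $\bar D$ be $D$ clamped to $[\lambda,\mu]$. Its $K$-th smallest value is still $D^*$. A *$\Delta$-sketch* of a set $X$ of pairs is a list of values in $[\lambda,\mu]$ with nonnegative weights such that, for every $\theta$, the total weight of values at most $\theta$ is within $\Delta$ of $|\{e\in X:\bar D(e)\le\theta\}|$.

Sketches of disjoint sets can be concatenated, and their errors add. A low or high pure block has an exact sketch with one value. We need two further facts.

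**(S1)** *A block $A\times B$ has a $\rho|A||B|$-sketch computable in $O((|A|+|B|)\rho^{-C_0})$ time, for an absolute constant $C_0\ge1$.*

Take $\rho/2$-approximations $A',B'$ from T4. Replace $B$ by $B'$, and then $A$ by $A'$. Each replacement changes the fraction of pairs with $D\le\theta$ by at most $\rho/2$. So we may use the clamped values of $A'\times B'$, with equal weights summing to $|A||B|$.

**(S2)** *From a $\Delta$-sketch of $U$, we can find new thresholds with at most $4\Delta$ active pairs, in time linear in the length of the sketch.*

Let $\widetilde N(\theta)$ be the cumulative sketch weight, and let $N(\theta)$ be the true count of pairs with $\bar D\le\theta$. Let $Q(z)$ be the least $\theta\in[\lambda,\mu]$ with $\widetilde N(\theta)\ge z$, or $\mu$ if there is none. Use weighted selection to compute $\lambda'=Q(K-\Delta)$ and $\mu'=Q(K+\Delta)$.

Since $\widetilde N(D^*)\ge K-\Delta$, we have $\lambda'\le D^*$ and $N(\lambda')\ge K-2\Delta$. Either $\mu'=\mu$ or $N(\mu')\ge K$, so $D^*\le\mu'$. Finally, $N(\theta)\le K+2\Delta$ for all $\theta<\mu'$. Thus at most $4\Delta$ pairs have values strictly between $\lambda'$ and $\mu'$.

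**Lemma 6.** *For an integer $t\ge(\log\log n)^{1/\varepsilon}$, thresholds with $O(Vt^{2/3})$ active pairs can be found in $O(n\log n+Vt^{-1/3+\varepsilon})$ time.*

*Proof.* Choose a constant $C_1$ such that Lemma 5(ii) with parameter $\tau$ leaves at most $C_1V\tau^{2/3}$ pairs in small and mixed blocks. We maintain the invariant that at most $C_1V\tau^{2/3}$ pairs are active. Start with the least $\tau=2^jt\ge2n$. All initial blocks are then small, so the invariant holds.

While $\tau>t$, apply Lemma 5(ii) with parameter $\tau$. Sketch the small, mixed and active pure blocks by (S1) with $\rho=1/16$. They contain at most $2C_1V\tau^{2/3}$ pairs, so we obtain a sketch of $U$ with error at most $C_1V\tau^{2/3}/8$. After (S2), at most
$$\tfrac12C_1V\tau^{2/3}\le C_1V(\tau/2)^{2/3}$$
pairs are active, and we halve $\tau$.

There are $O(\log n)$ iterations, each costing $O(n+V\tau^{-1/3+\varepsilon})$. The second terms form a geometric series. ∎

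## 5. The faster algorithm: proof of Theorem 1(a)

Let $b$ be the largest power of two not exceeding $\log^{1-3\varepsilon}n$. Since $(1-3\varepsilon)(1+2\varepsilon)<1$, we have $2^{O(b^{1+2\varepsilon})}=n^{o(1)}$.

We treat real inputs at the same time. For them, put $L_0=2^{\lfloor b^\varepsilon/2\rfloor}$ and $\zeta=2^{-L_0}$, and define the number of *near-ties*
$$Z=\max_{\theta>0}\big|\{e\in U:|D(e)/\theta-1|<\zeta\}\big|.$$
For integer inputs on the word RAM, set $Z=0$.

**Proposition 7.** *In either model, $D^*$ can be found in time*
$$O\big(n\log n+V/\log^{1/3-5\varepsilon}n+Z(\log\log n)^2\big).$$

*Proof.* Apply Lemma 6 and then Lemma 5(ii), both with $t=b$. Discard the low and high pure blocks, recording the number of low pairs discarded. List the $O(nb)$ pairs in small blocks explicitly.

Cut each active pure block into pieces with sides at most $b$. The number of pieces is at most
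$$\sum\Big(\frac{|A||B|}{b^2}+\frac{|A|+|B|}{b}+1\Big)=O(Vb^{-4/3+\varepsilon}).$$
Together with the mixed blocks, this gives $m=O(Vb^{-4/3+\varepsilon})$ blocks, which we call *tiles*. Pad each tile to $b\times b$ by repeating points. Its original entries form a rectangle $[b_1]\times[b_2]$, and only these entries are counted or listed below.

**Comparing all tiles with a value $\theta>0$.** The identity
$$D(p,q)-\theta=\big\langle(|p|^2-\theta,\,1,\,-2p_x,\,-2p_y),\ (1,\,|q|^2,\,q_x,\,q_y)\big\rangle$$
gives a factored form with $d=4$. For integer inputs, apply Theorem 2 with $L=O(w)$. This yields the exact signs of $D-\theta$.

For real inputs, sort the $2b$ $x$-coordinates of a tile, and shorten every gap longer than $2\sqrt\theta$ to exactly $2\sqrt\theta$. Do the same for the $y$-coordinates. The new squared distances satisfy $D'\le32b^2\theta$. For each pair, either $D'=D$ or both values are at least $4\theta$.

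Apply Theorem 2 to the matrices $2^{L_0}(D'/\theta-1)$, with $L=L_0+\log(32b^2)$. The marks $+$ and $-$ give the correct signs of $D-\theta$. At most $Z$ original entries are marked $?$, and we evaluate those directly.

We can now perform either of the following operations:

- count the tile entries with $D\le\theta$;
- given $S\subseteq[b]^2$, list the active tile entries at positions in $S$.

For the first, group the tiles by their class and by $(b_1,b_2)$. For the second, group them by their classes for both $\lambda$ and $\mu$, and by $(b_1,b_2)$. There are $n^{o(1)}$ groups. For each group we prepare the relevant count or list of positions once, together with the list of $?$ positions. Each operation therefore costs its output size plus
$$T=O\big(mb^{1+2\varepsilon}+Z+n^{o(1)}\big).$$

Adding the discarded low pairs and scanning the small blocks, we can count all pairs with $D\le\theta$, for any $\lambda\le\theta<\mu$, in $O(T+nb)$ time.

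**Selection.** Use the sets $S_j$ of Lemma 3. We ensure, successively for $j=0,\dots,\ell$, that at most $m/b$ active tile entries occupy positions in $S_j$. This is trivial for $j=0$.

Assume it holds for $j$. At most $m/b$ tiles have an active entry in $S_j$, and these tiles have at most $mb$ entries altogether. In any other tile, the active positions form a member of $\mathcal R$ that misses $S_j$. Such a tile has at most $h$ active entries in $S_{j+1}$. Hence at most $2mh$ active entries occupy positions in $S_{j+1}$. List them.

Let $\theta$ be the median of the listed values, and count all pairs with $D\le\theta$. If there are at least $K$, set $\mu=\theta$; otherwise set $\lambda=\theta$. At least half the listed entries cease to be active, and we remove them from the list. After $O(\log b)$ repetitions, at most $m/b$ remain, as required.

Since $S_\ell=[b]^2$, the final list contains all active tile entries. Add the active pairs of the small blocks, count the low pairs, and apply the finishing rule.

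The selection phase takes $O((T+nb)\log^2b)$ time. Together with Lemmas 4–6, the total is
$$O\big(n\log n+Vb^{-1/3+4\varepsilon}+Z\log^2b\big).$$
The proposition follows because $(1-3\varepsilon)(1/3-4\varepsilon)\ge1/3-5\varepsilon$. ∎

For integer inputs, rescaling $\varepsilon$ gives **Theorem 1(a)**.

**Corollary 8 (Hopcroft's problem).** *In the model of Theorem 1(a), the incidences between $n$ points and $n$ lines with $w$-bit integer coordinates and coefficients can be counted deterministically in $O(n^{4/3}/\log^{1/3-\varepsilon}n)$ time.*

*Proof.* Handle vertical lines by sorting. For the other lines, call a point–line pair low, active or high according as the point is below, on or above the line.

The proof of Lemma 5 applies with one initial block and $V=n^{4/3}$. The two circles become two infinitesimal vertical translates of a line, and point–line duality exchanges the sides. Take $t=b$ and count the pairs in active pure blocks directly. In each of the $O((n/b)^{4/3})$ mixed blocks, the incidences are the zeros of an integer matrix in factored form with $d=3$. Theorem 2 counts them. The total time is $O(n^{4/3}b^{-1/3+2\varepsilon})$, and we rescale $\varepsilon$. ∎

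## 6. Real coordinates: proof of Theorem 1(b)

We bound $Z$ using two more results. Let $u(v)$ be the maximum number of unit distances among $v$ distinct points in the plane.

**T6** [O]. There is an absolute constant $\beta<4/3$ with $u(v)=O(v^\beta)$.

**T7** [JPT, specialized to degree two]. Let a nonempty compact subset of $\mathbb R^N$ be defined by $N^{O(1)}$ weak polynomial inequalities of degree at most two, with integer coefficients bounded by $H\ge2$ in absolute value. The minimum of a coordinate on this set is either zero or at least $H^{-2^{O(N)}}$ in absolute value.

Set $\varepsilon=1/20$ and $t=\lceil\log^{1/25}n\rceil$. The spread $\Phi$ is at most $2^{2^t}$, whereas
$$\log\log(1/\zeta)=\Theta(b^{1/20})=\Theta(\log^{0.0425}n)=\omega(t).\tag{2}$$

Fix $\theta>0$ and rescale so that $\theta=1$. Call a pair *tight* if $|D-1|<\zeta$. We may assume that some pair is tight. Then all nonzero distances in $P$ lie in $[1/M,M]$, where $M=\lceil2\Phi\rceil$.

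**Claim.** *The graph of tight pairs on any $v\le2t$ points of $P$ is a subgraph of a unit-distance graph on $v$ distinct points.*

*Proof.* Minimize $z$ over points $q_1,\dots,q_v\in\mathbb R^2$ and $0\le z\le1$, subject to
$$|q_i|^2\le M^2,\qquad M^2|q_i-q_j|^2\ge1\ \ (i\ne j),\qquad -z\le|q_i-q_j|^2-1\le z\ \ (ij\text{ tight}).$$
The feasible set is compact. A translate of the given points is feasible with $z=\zeta$. By T7, a nonzero minimum would be at least $2^{-2^{O(t)}}$, which exceeds $\zeta$ by (2). So the minimum is zero, and a minimizer gives the required distinct points. ∎

In particular, the tight graph contains no $K_{2,3}$, because two distinct unit circles meet at most twice.

For the analysis only, apply Lemma 5(ii) with parameter $t$ and thresholds $1\pm\zeta$. The active pairs are exactly the tight pairs, and we count them by block type.

- The small blocks contain $O(nt)$ pairs.
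- An active pure block has disjoint sides, one of cardinality at most 2. Its number of pairs is therefore at most twice its size.
- A mixed block contains at most $2u(2t)$ tight ordered pairs, by the claim.

By T6,
$$Z=O\big(nt+Vt^{-1/4}+Vt^{\beta-4/3}\big).$$
Proposition 7 now proves **Theorem 1(b)** for any positive $c<\frac1{25}\min\{\frac14,\frac43-\beta\}$. ∎

## 7. Arbitrary real inputs: proof of Theorem 1(c)

We use one final result.

**T8.** In a block of size $s$, the pairs within a given distance can be counted deterministically in $O(s^{4/3})$ time [W22, CZ]. The pairs whose distances lie in a given interval can be listed deterministically in $O(s^{4/3}+\text{output size})$ time [W26].

Padding with distant points and the perturbation in Lemma 5 take care of unequal sides, shared points and open endpoints.

It suffices to construct an $O(V)$-sketch of $U$ in $O(n\log n+V)$ time. Indeed, (S2) then leaves $O(V)$ active pairs. Applying T8 to every initial block counts the low pairs and lists the active pairs in $O(V)$ total time, and the finishing rule gives $D^*$.

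In this section, let $b=\Theta(\sqrt{\log n})$ be a power of two and put $t=\lceil b^{1/(8C_0)}\rceil$. Define $\mathcal R$ and $h$ for this $b$, with $d=4$. Use Lemma 6 to leave $O(Vt^{2/3})$ active pairs, and then apply Lemma 5(ii) with parameter $b$.

**Small and pure blocks.** List the small blocks exactly, in $O(nb)$ time. The low and high pure blocks have exact sketches. Sketch the active pure blocks by (S1) with $\rho=1/t$. Their total error is $O(V)$, and the time is $O(Vb^{-1/3+\varepsilon}t^{C_0})=O(V)$.

**Mixed blocks.** There are $O(V/b^{4/3})$ of these, so we may spend $O(b^{4/3})$ time on each. Partition each by Lemma 5(i) with parameter $t$, and sketch the low and high pure pieces exactly. Let $E\subseteq[b]^2$ be the set of positions in its remaining pieces. These pieces are active or mixed, so over all the blocks
$$\sum|E|=O(Vt^{2/3}).$$

The index lists of the pieces describe $E$ in $O(b^{4/3}t^{-1/3}\log^2b)=O(b^{4/3})$ bits. Use a binary trie to group blocks with identical descriptions. There are $2^{O(b^{4/3})}=n^{o(1)}$ groups.

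For each group with $E\neq\emptyset$, find a multiset $E'$ of $O(t^2h)$ elements of $E$ such that
$$\left|\frac{|E'\cap R|}{|E'|}-\frac{|E\cap R|}{|E|}\right|\le\frac1t\qquad\text{for all }R\in\mathcal R.$$
Such a multiset exists by Hoeffding's inequality and a union bound over $\mathcal R$. Exhaustive search finds one in $2^{O(t^2h\log b)}=n^{o(1)}$ time.

In each block of the group, evaluate the positions in $E'$, clamp their values, and give each weight $|E|/|E'|$. Every threshold set $\{e:D(e)\le\theta\}$ of the block belongs to $\mathcal R$. Hence this is an $(|E|/t)$-sketch of $E$. It takes $O(t^2h)=O(b^{4/3})$ time per block, and the errors sum to $O(V)$.

This gives the required sketch and proves **Theorem 1(c)**. ∎
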